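# Monotonic Reentrance of Nodal Superconductivity of Quasi-One-Dimensional Electrons in Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the field dependence of the transition temperature $T_c$ of a quasi-one-dimensional superconductor. An exact sum rule shows that the coupling constant of the quantum limit increases strictly at every field, provided that the transverse velocities of the paired electrons have a distribution that falls off away from zero. This condition covers the spin singlet formed between nearest chains, whose monotonic behavior was known only numerically. We then remove the quantum limit approximation. Without the Zeeman term, $T_c$ of the full mean-field equation increases strictly above a threshold field, which we determine up to a constant factor. The even and odd singlet solutions of the quantum limit nevertheless cross infinitely many times.

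[keywords: superconductivity, quasi-one-dimension, reentrance, sum rule]

## 1. Introduction

A magnetic field perpendicular to the chains of a quasi-one-dimensional superconductor first lowers $T_c$ and then raises it again, as predicted by Lebed' [1]. The orbits on an open Fermi surface have a transverse width proportional to $1/H$. A strong field therefore confines the electrons to layers and removes the orbital pair breaking. For on-site attraction, Dupuis, Montambaux and Sá de Melo [2–4] found that $T_c$ oscillates during this recovery, with even and odd solutions taking turns in a cascade.

The gap of the organic superconductors (TMTSF)$_2$X is thought to have nodes. For this reason Hasegawa and Miyazaki [5] considered an attraction between nearest chains. They used the quantum limit approximation (QLA), which keeps only the pairs with a Cooper logarithm, and computed the effective coupling constant numerically. It oscillated for the triplet. For the singlet it rose monotonically, and the even and odd solutions crossed only in one narrow range of field.

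The QLA can underestimate $T_c$ by orders of magnitude [4]. Miyazaki and Hasegawa [6] went on to solve the full gap equation numerically, and saw a very small oscillation of the singlet transition line. Later work treated band curvature together with the Zeeman effect [7,8], and $d$-wave-like pairing [9]. To our knowledge, monotonicity has not been proved in either approximation, and no condition on the gap that ensures it has been given.

In this paper we give such a condition, eq. (6). Let $\omega\propto H$ be the orbital frequency, $t_c$ the hopping between layers, and $T_{c0}$ the transition temperature at zero field. We prove the following.

* **(A)** For every finite-range form factor satisfying eq. (6), the QLA coupling constant $g$ obeys $0<d\ln g/d\ln H<1$ at all fields.
* **(B)** For the same form factors, $T_c(H)$ of the full gap equation without the Zeeman term is strictly increasing wherever $\omega(\omega+4t_c)\ge C_*T_{c0}^2$. The constant $C_*$ depends only on the form factor. For $t_c\gg T_{c0}$ this range is optimal up to the value of $C_*$. With a generic Zeeman term, the increase persists up to $\omega=4t_c$.
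* **(C)** For the nearest-chain singlet, the even and odd QLA eigenvalues cross infinitely often, with the splitting given by eq. (21).

We also prove that the nearest-chain triplet, which violates eq. (6), is not monotonic.

## 2. Gap equation in magnetic field

We use the model of refs. [2–6] with $\hbar=k_B=1$. The dispersion is $v_F(|k_x|-k_F)-2t_b\cos bk_y-2t_c\cos ck_z$, and the field is along $y$. We put

$$G=eHc,\qquad \omega=v_FG,\qquad \alpha=\frac{4t_c}{\omega},\qquad \tau=\frac{2\pi T}{\omega}.$$

Our $\alpha$ is $2z$ in ref. [5]. The Zeeman term is omitted except in §4.2.

The attraction acts in one channel and is proportional to $\eta(k)\eta(k')$, where $k=ck_z$ is the relative momentum. Here $\eta$ is a real trigonometric polynomial, and $\eta^2$ is even with mean value 1. Attraction between nearest chains gives $\eta=\sqrt2\cos k$ for the singlet and $\eta=\sqrt2\sin k$ for the triplet. An on-site repulsion does not couple to these two channels [5]. Below, $C$ denotes positive constants that depend only on $\eta$.

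A pair of right- and left-moving electrons carries the phase $e^{i\alpha\sin k\sin\theta}$, where $\theta=Gx+\text{const}$. We write the order parameter as $e^{iQ\theta}f(\theta)$, with $|Q|\le1/2$, $f$ of period $2\pi$, and $\int|f|^2d\theta/2\pi=1$. The weight of pairs with total momentum $(N+Q)G$ is

$$p_N=\int\frac{dk}{2\pi}\,\eta(k)^2\left|\int\frac{d\theta}{2\pi}\,e^{-iN\theta+i\alpha\sin k\sin\theta}f(\theta)\right|^2,\qquad \sum_Np_N=1. \tag{1}$$

The linearized gap equation (ref. [3], and eqs. (20)–(26) of ref. [6]) has the variational form

$$\ln\frac{T_{c0}}{T}=\min_{Q,f}E,\qquad E=\sum_N\sigma\!\left(\frac{N+Q}{\tau}\right)p_N, \tag{2}$$

where $\sigma(s)=\mathrm{Re}\,\Psi(\tfrac12+\tfrac{is}2)-\Psi(\tfrac12)$ and $\Psi$ is the digamma function. The transition temperature is the largest root of eq. (2). The properties of $\sigma$ that we need are

$$0\le\sigma(s)\le Cs^2,\qquad |\sigma(s)-\ln(1+|s|)|\le C,\qquad |s\sigma'(s)|\le C. \tag{3}$$

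The functional $E$ is finite on the space of $f$ whose Fourier coefficients obey $\sum\ln(2+|N|)|f_N|^2<\infty$. This space is compactly embedded in $L^2$, and multiplication by $\sin\theta$ is bounded on it. Hence the minimum is attained, it is continuous in $T$ and $H$, and $E$ can be differentiated at fixed $f$.

The form factor enters only through the distribution $w$ of the transverse velocity $v=\sin k$, defined by

$$\int\frac{dk}{2\pi}\,\eta(k)^2F(\sin k)=\int_{-1}^1w(v)F(v)\,dv. \tag{4}$$

It is an even polynomial divided by $\sqrt{1-v^2}$. For the singlet and the triplet,

$$w_s=\frac2\pi\sqrt{1-v^2},\qquad w_t=\frac{2v^2}{\pi\sqrt{1-v^2}}. \tag{5}$$

Our condition, assumed from now on except in §4.3, is

$$w'(v)\le0\qquad(0\le v<1). \tag{6}$$

It forces $w$ to be $\sqrt{1-v^2}$ times a polynomial, so the gap has nodes where the transverse velocity is largest. Examples are $\eta\propto\cos^nk$ with $n\ge1$, and $\eta\propto\cos k+\nu\cos3k$ with $-1/17\le\nu\le1/3$.

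Under eq. (6), $\tilde w=-vw'$ is again a probability density, bounded by $C(1-v^2)^{-1/2}$. A tilde will mark quantities computed with $\tilde w$ in place of $w$. Since $\alpha$ enters eq. (1) only through $\alpha v$, integration by parts gives

$$\alpha\,\partial_\alpha p_N=\tilde p_N-p_N. \tag{7}$$

For the singlet, $\tilde w_s=w_t$.

The QLA retains only $p_0=\langle f,Sf\rangle$. The operator $S$ annihilates functions that are odd under $\theta\to\pi-\theta$. The other functions depend only on $u=\sin\theta$, whose measure is $d\mu=du/(\pi\sqrt{1-u^2})$. For them,

$$\langle f,Sf\rangle=\int w(v)\,|\hat f(\alpha v)|^2dv,\qquad \hat f(X)=\int e^{iXu}f(u)\,d\mu. \tag{8}$$

Thus $S$ is positive and compact, with kernel $K(\alpha(u-u'))$, where $K(t)=\int we^{itv}dv$.

Let $g$ be the largest eigenvalue of $S$. Exchanging the two Fourier transforms in $S$ gives the kernel $\eta(k)J_0(\alpha\sin k-\alpha\sin k')\eta(k')$ of ref. [5]. So $g$ is the effective coupling constant of that paper, in units of its zero-field value. Replacing $f$ by $e^{-iN\theta}f$ shows that $p_N\le g$ for every $N$.

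The operator $S$ preserves parity in $u$. We call its largest even and odd eigenvalues $g_+$ and $g_-$. The traces in the two sectors are

$$\mathrm{Tr}_\pm S=\frac12\left[1\pm\int w(v)J_0(2\alpha v)\,dv\right]. \tag{9}$$

## 3. Effective coupling constant

### 3.1 Sum rule

Let $Sf=gf$ and $\|f\|=1$. We abbreviate $\int F(\alpha v)w(v)\,dv$ by $[F]$. The eigenvalue equation reads $gf(u)=[e^{-iXu}\hat f]$, so $f$ is entire. Differentiating it, we get for any $h$

$$\big[\,\overline{\hat h}\;iX\hat f\,\big]=-g\int\bar hf'\,d\mu. \tag{10}$$

Since $\hat f'=i\widehat{uf}$, the choice $h=uf$ gives

$$\langle f,(\tilde S-S)f\rangle=\big[X(|\hat f|^2)'\big]=2g\,\mathrm{Re}\int u\bar ff'\,d\mu. \tag{11}$$

We now introduce

$$m=f(0),\qquad \chi=\frac{f-m}{u},\qquad \xi=\chi+mu.$$

The transforms of $u$ and $1-u^2$ are $iJ_1(X)$ and $J_1(X)/X$. Also $u\xi=f-m(1-u^2)$. Therefore

$$\hat\xi=\hat\chi+imJ_1,\qquad X\hat\xi'=iX\hat f-imJ_1.$$

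Integrating by parts in $v$ and using eq. (10) with $h=\xi$, we obtain

$$\langle\xi,\tilde S\xi\rangle=\big[(X|\hat\xi|^2)'\big]=\big[|\hat\chi|^2\big]-|m|^2\big[J_1^2\big]-2g\,\mathrm{Re}\int\bar\xi f'\,d\mu. \tag{12}$$

Next, $\xi-uf=(1-u^2)\chi$ and $f'=\chi+u\chi'$. An integration by parts in $u$ yields

$$2\,\mathrm{Re}\int(\bar\xi-u\bar f)f'd\mu=\int\big\{2(1-u^2)-(1-2u^2)\big\}|\chi|^2d\mu=\|\chi\|^2.$$

Combining this with eqs. (11) and (12), we arrive at the sum rule

$$\boxed{\;\langle f,(S-\tilde S)f\rangle=\langle\chi,(g-S)\chi\rangle+\langle\xi,\tilde S\xi\rangle+|m|^2\big[J_1^2\big]\;} \tag{13}$$

All three terms on the right are nonnegative: the first because $g$ is the largest eigenvalue, and the second because of eq. (6). They cannot all vanish. If they did, we would have $m=0$, and the entire function $\hat\xi$ would vanish on an interval. Then $\xi=0$ and hence $f=0$.

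By eq. (7) and the Hellmann–Feynman theorem, the left side of eq. (13) is $H\,dg/dH$. It is smaller than $g$, since $\langle f,\tilde Sf\rangle>0$. Therefore

$$0<\frac{d\ln g}{d\ln H}<1\qquad\text{for all }H>0. \tag{14}$$

At a level crossing, eq. (13) holds for every top eigenvector, so eq. (14) holds for both one-sided derivatives. This proves (A).

### 3.2 Estimates uniform in the field

To go beyond the QLA we need estimates that survive as $\alpha\to\infty$.

**Size of the eigenvalue.** Pitt's inequality [10] states in particular that the kernel $(st)^{-1/4}e^{ist}$ is bounded on $L^2(0,\infty)$. In the quadrant $u,v>0$, put $u=1-s/\alpha$ and $v=1-t$. Up to phases and bounded factors depending on one variable, the transform in eq. (8) becomes $\alpha^{-1/4}$ times this kernel. The other three quadrants are alike. Hence

$$g,\ \tilde g\le C(1+\alpha)^{-1/2}. \tag{15}$$

**Limit operator.** With $u=1-s/\alpha$, the operator $\sqrt\alpha\,S$ in the sector of parity $\pm$ becomes $A_\alpha\pm B_\alpha$ on $L^2(0,\infty)$. The kernels are

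$$A_\alpha:\ r_\alpha(s)K(s-s')r_\alpha(s'),\qquad B_\alpha:\ r_\alpha(s)K(2\alpha-s-s')r_\alpha(s').$$

Here $r_\alpha^2=1/\big(\pi\sqrt{s(2-s/\alpha)}\big)$ for $s<\alpha$, and $r_\alpha=0$ otherwise. Define

$$(R_\alpha\phi)(v)=\sqrt{w(v)}\int e^{isv}r_\alpha(s)\phi(s)\,ds.$$

Then $A_\alpha=R_\alpha^*R_\alpha$ and $B_\alpha=R_\alpha^*e^{2i\alpha v}PR_\alpha$, where $P$ reverses $v$.

The part $s>\ell$ of $R_\alpha$ has norm at most $C\ell^{-1/4}$, by Plancherel's theorem. The part $s<\ell$ converges in Hilbert–Schmidt norm. So $R_\alpha$ converges in norm to a compact operator $R_\infty$. Since $e^{2i\alpha v}$ tends weakly to zero, $\|B_\alpha\|\to0$. It follows that

$$\sqrt\alpha\,g_\pm\to\gamma:=\|A_\infty\|>0.$$

**Localization.** Let $\phi_\pm=r_\alpha F$ be a normalized top eigenvector in either sector, with $\alpha$ large. Then

$$\sqrt\alpha\,g_\pm F(s)=\int_0^\alpha\big\{K(s-s')\pm K(2\alpha-s-s')\big\}r_\alpha(s')^2F(s')\,ds'.$$

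The function $K$ is a linear combination of $J_1(t)/t$ and its derivatives, so $|K|+|K'|\le C(1+|t|)^{-3/2}$. Moreover $2\alpha-s-s'\ge|s-s'|$.

Put $M=\sup_{s\le\alpha}(1+s)^{3/2}|F(s)|$. Split the integral at $s'=\ell$. Use $\|\phi_\pm\|=1$ below $\ell$, and $r_\alpha^2\le\ell^{-1/2}$ above it. This gives $M\le C_\ell+C\ell^{-1/2}M$. For a large fixed $\ell$ we conclude that $M\le C$. Differentiating the equation for $F$ then gives

$$|F(s)|+|F'(s)|\le C(1+s)^{-3/2}. \tag{16}$$

Since $\alpha^2(1-u^2)\le2\alpha s$, Parseval's identity shows that a top eigenvector $f$ of $S$ satisfies

$$\sum_NN^2p_N\le2\int(1-u^2)\big(\alpha^2|f|^2+|f'|^2\big)d\mu\le C(1+\alpha). \tag{17}$$

For bounded $\alpha$ the last inequality is immediate from $f=Sf/g$.

**Stability of the sum rule.** For each $\alpha_0>0$ there is an $\epsilon>0$ such that, for all $\alpha\ge\alpha_0$ and all normalized $f$,

$$p_0\ge(1-\epsilon)g\quad\Longrightarrow\quad\tilde p_0\le(1-\epsilon)g. \tag{18}$$

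Otherwise there is a sequence with $p_0/g\to1$ and $\liminf\tilde p_0/g\ge1$. If $\alpha$ stays bounded along a subsequence, compactness produces a top eigenvector that contradicts eq. (13).

Suppose instead that $\alpha\to\infty$. Along a subsequence, the rescaled even and odd parts of $f$ converge to vectors in the top eigenspace of $A_\infty$. The operators $\tilde A_\alpha\pm\tilde B_\alpha$ are uniformly bounded by eq. (15). They converge weakly to $\tilde A_\infty$, as is seen on bounded functions of compact support.

To evaluate $\tilde A_\infty$, consider the kernel $\lambda\,r_\infty(s)K(\lambda(s-s'))r_\infty(s')$. By dilation it is unitarily equivalent to $\sqrt\lambda A_\infty$. Because $\tilde K=(tK)'$, its weak derivative at $\lambda=1$ is $\tilde A_\infty$. Its expectation in a normalized top eigenvector $\phi$ of $A_\infty$ is at most $\gamma\sqrt\lambda$, with equality at $\lambda=1$. Thus $\langle\phi,\tilde A_\infty\phi\rangle=\gamma/2$, and $\tilde p_0/g\to1/2$. This contradiction proves eq. (18).

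### 3.3 Cascade of the spin singlet

Here $w=w_s$ and $K(t)=2J_1(t)/t$. We first show that $\gamma$ is a simple eigenvalue of $A_\infty$.

For a top eigenvector $\phi$, put $\Phi(v)=\int e^{isv}r_\infty\phi\,ds$. Passing from $R_\infty^*R_\infty$ to $R_\infty R_\infty^*$, we have

$$\gamma\Phi(v)=\int\kappa(v-v')w_s(v')\Phi(v')\,dv',\qquad \kappa(t)=\frac{e^{i(\pi/4)\,\mathrm{sgn}\,t}}{\sqrt{2\pi|t|}}. \tag{19}$$

We substitute $v=\tanh\rho$, a device familiar from the finite Hilbert transform [11]. Then $v-v'=\sinh(\rho-\rho')/(\cosh\rho\cosh\rho')$. For

$$Z(q)=\int e^{-iq\rho}\,\frac{\Phi(\tanh\rho)}{\sqrt{\cosh\rho}}\,d\rho,$$

eq. (19) turns into

$$\gamma Z(q)=\frac{D(q)}{\pi}\int\frac{q-q'}{\sinh\frac\pi2(q-q')}\,Z(q')\,dq'. \tag{20}$$

The function $D$ is given by a beta integral:

$$D(q)=\int e^{-iq\rho}\kappa(\sinh\rho)\,d\rho=\frac{e^{\pi q/2}}{2\pi}\left|\Gamma\!\left(\tfrac14+\tfrac{iq}2\right)\right|^2>0.$$

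In terms of $Z/\sqrt D$, eq. (20) is the eigenvalue problem of a compact symmetric operator with a strictly positive kernel and the same nonzero spectrum as $A_\infty$. By the Perron–Frobenius theorem [12], $\gamma$ is simple and $Z>0$ up to a constant phase.

We may now choose $\phi$ and $\phi_\pm$ real, with $\phi_\pm\to\phi$ in $L^2$. By eq. (16), $r_\alpha\phi_\pm\to r_\infty\phi$ in $L^1$ as well, so $\Phi$ is continuous. At $v=1$, eq. (19) gives

$$\gamma\Phi(1)=\frac{e^{i\pi/4}}{\pi\sqrt{2\pi}}\int\frac{q-i/2}{\sinh\frac\pi2(q-i/2)}\,Z(q)\,dq.$$

The fraction in the integrand has real part

$$\sqrt2\;\frac{q\sinh(\pi q/2)+\frac12\cosh(\pi q/2)}{\cosh\pi q}>0.$$

Hence $\Phi(1)\neq0$.

The two eigenvalue equations imply

$$\sqrt\alpha\,(g_+-g_-)\langle\phi_+,\phi_-\rangle=2\langle\phi_+,B_\alpha\phi_-\rangle.$$

For $s>\alpha/2$, eq. (16) gives $|r_\alpha\phi_\pm|\le C\alpha^{-2}$. Since $K$ is integrable, the region where $s$ or $s'$ exceeds $\alpha/2$ contributes $O(\alpha^{-2})$ to the right side. In the remaining region, the Bessel asymptotics show that

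$$\alpha^{3/2}K(2\alpha-s-s')-\pi^{-1/2}\cos\!\left(2\alpha-s-s'-\tfrac{3\pi}4\right)$$

is bounded and tends to zero locally uniformly. With the $L^1$ convergence above, we obtain

$$g_+-g_-=\frac{2|\Phi(1)|^2}{\sqrt\pi\,\alpha^2}\left\{\cos\!\left(2\alpha-\frac{3\pi}4-2\arg\Phi(1)\right)+o(1)\right\}. \tag{21}$$

The leading parity therefore changes infinitely often, with asymptotic spacing $\pi/(8t_c)$ in $1/\omega$. This proves (C). The relative splitting is only of order $\alpha^{-3/2}$, which makes the later crossings hard to resolve numerically.

## 4. Transition temperature

### 4.1 Spin singlet and other nodal states

We return to the full equation (2), for any $\eta$ satisfying eq. (6). Put

$$L=\ln\frac1\tau,\qquad \Lambda=\ln\frac{\sqrt{\omega(\omega+4t_c)}}{2\pi T_{c0}},\qquad l=\tfrac12\ln(1+\alpha),$$

so that $\ln(T_{c0}/T)=L+l-\Lambda$.

For $N\ne0$, eq. (3) gives $\sigma((N+Q)/\tau)\ge L+\ln|N|-C$. Since no $p_N$ exceeds $g$,

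$$\sum_{N\neq0}p_N\ln|N|=\int_1^\infty\frac{dt}{t}\sum_{|N|>t}p_N\ge\int_1^{1/g}(1-3gt)\frac{dt}t\ge\ln\frac1g-3.$$

Together with eq. (15), this gives for all $Q$, $f$ and $T$

$$E\ge L(1-p_0)+l-C,\qquad \tilde E\ge L(1-\tilde p_0)+l-C. \tag{22}$$

For an upper bound we take $Q=0$ and a top eigenvector of $S$. Jensen's inequality and eq. (17) give $\sum_{N\ne0}p_N\ln|N|\le l+C$. Hence

$$\min E\le L(1-g)+l+C\qquad(L\ge0). \tag{23}$$

In particular, the right side of eq. (2) is smaller than the left side as $T\to0$. The reverse holds for $T>T_{c0}$, so the largest root $T_c$ exists.

Let $(Q,f)$ be a minimizer at $T=T_c$, and let $\Lambda$ be large. Equation (22) gives $Lp_0\ge\Lambda-C>0$, so eq. (23) applies. We find

$$\Lambda-C\le Lp_0\le Lg\le\Lambda+C. \tag{24}$$

Thus $p_0/g$ is close to 1 uniformly in $\alpha$, and

$$T_c=\frac{\omega}{2\pi}\exp\left(-\frac{\Lambda+O(1)}{g}\right). \tag{25}$$

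Because of its error term, eq. (25) does not yet decide monotonicity. We therefore raise $H$ while holding $T$, $f$ and $Q/\tau$ fixed. Using eqs. (3) and (7), and $|N|\le2|N+Q|$, we get

$$H\partial_HE=E-\tilde E+\sum_{N\ne0}\frac N\tau\,\sigma'\!\left(\frac{N+Q}\tau\right)p_N\le E-\tilde E+C(1-p_0). \tag{26}$$

We show that this is negative in both of the following ranges.

**Small $\alpha$.** Let $m_2=\int v^2w\,dv$, so that $\int v^2\tilde w\,dv=3m_2$. Equation (9) for $\tilde S$ gives

$$\mathrm{Tr}_+\tilde S=1-\tfrac32m_2\alpha^2+O(\alpha^4),\qquad \mathrm{Tr}_-\tilde S=O(\alpha^2).$$

Fix $\alpha_0$ so small that $1-\tilde g\ge m_2\alpha^2$ for $\alpha\le\alpha_0$. Then

$$\tilde E\ge(L-C)m_2\alpha^2,\qquad E\ge(L-C)(1-p_0).$$

The trial state $f=1$, $Q=0$ has $\sum N^2p_N=m_2\alpha^2/2$. Since $\sigma(N/\tau)\le(L+C)N^2$, the minimum obeys $E\le(L+C)m_2\alpha^2/2$. For large $L$ it follows that $1-p_0\le C\alpha^2$, and

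$$H\partial_HE\le-\left(\tfrac12m_2L-C\right)\alpha^2.$$

This is negative for large $\Lambda$, because $L\ge\Lambda-C$.

**The range $\alpha\ge\alpha_0$.** For large $\Lambda$, eqs. (24) and (18) give $\tilde p_0\le(1-\epsilon)g$. At $T_c$ we have $E=L+l-\Lambda$. Equations (22) and (24) then yield

$$\tilde E-E\ge\Lambda-(1-\epsilon)Lg-C\ge\epsilon\Lambda-2C.$$

Again eq. (26) is negative for large $\Lambda$.

So there is a constant $C_*$ such that $\partial_HE<0$ at the transition whenever

$$\omega(\omega+4t_c)\ge C_*T_{c0}^2. \tag{27}$$

At any slightly higher field, $\min E<\ln(T_{c0}/T)$ holds at the old transition temperature. Hence eq. (2) has a root at a higher temperature.

It remains to exclude downward jumps. As the largest root of a continuous equation, $T_c(H)$ is upper semicontinuous. Given $H_1<H_2$ in the range (27), there is thus a largest $H\in[H_1,H_2]$ with $T_c(H)\ge T_c(H_1)$. By the local increase just proved, this $H$ must be $H_2$. So $T_c$ is nondecreasing, and the local increase makes it **strictly increasing throughout the range (27)**.

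Finally we show that the range is optimal. Equations (3) and (17) give $\min E\le C\omega(\omega+4t_c)/T^2$. Hence $T_c\ge T_{c0}/2$ when $\omega(\omega+4t_c)/T_{c0}^2$ is a sufficiently small constant. At the threshold (27), on the other hand, $L>0$ implies

$$T_c<\frac{\omega}{2\pi}\le\frac{C_*T_{c0}^2}{8\pi t_c}.$$

For $t_c\gg T_{c0}$, therefore, $T_c$ must fall between these two fields. Both are constant multiples of the extrapolated Ginzburg–Landau critical field, $\omega\sim T_{c0}^2/t_c$.

### 4.2 Zeeman effect

For opposite-spin pairing, the Zeeman term replaces $\sigma((N+Q)/\tau)$ by the average of $\sigma((N+Q\pm\beta)/\tau)$ [6]. The ratio $\beta=2\mu_BH/\omega$ does not depend on $H$. We assume that $2\beta$ is not an integer, and let the constants depend on $\beta$.

Of the two numbers $Q\pm\beta$, let $Q+\beta$ be the one nearer to an integer; the other case is symmetric. Relabel $N$ so that $Q'=Q+\beta$ has $|Q'|\le1/2$. Then

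$$|N+Q'-2\beta|\ge C^{-1}(1+|N|)\qquad\text{for every }N.$$

Only half of the $N=0$ term can thus be resonant. Equations (22)–(24) hold with $p_0$, $\tilde p_0$ and $g$ each halved, the trial state now having $Q'=0$. Differentiating at fixed $Q'/\tau$ gives $H\partial_HE\le E-\tilde E+C$.

The argument for $\alpha\ge\alpha_0$ now applies unchanged, with $\alpha_0=1$. Hence $T_c$ is strictly increasing for

$$C_*(\beta)\,\frac{T_{c0}^2}{t_c}\le\omega\le4t_c. \tag{28}$$

This completes the proof of (B).

### 4.3 Spin triplet

The distribution $w_t$ violates eq. (6), and we show that the conclusion fails with it. Neumann's integral for $J_n^2$ turns eq. (9) into

$$\mathrm{Tr}_\pm S=\tfrac12\left[1\pm\big(J_0(\alpha)^2-J_1(\alpha)^2\big)\right].$$

Since $J_0(0)>J_1(0)$ and $J_0(2)<J_1(2)$, there is an $\alpha_1<2$ at which both traces equal $1/2$. Thus $g(\alpha_1)\le1/2$.

At $\alpha=2$ we use the trial function $f=\sqrt2\,u$. The alternating series for $J_1^2$ gives

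$$J_1(2v)^2\ge v^2-v^4+\tfrac5{12}v^6-\tfrac7{72}v^8\qquad(|v|\le1).$$

Therefore

$$g(2)\ge4\left(\frac38-\frac5{16}+\frac5{12}\cdot\frac{35}{128}-\frac7{72}\cdot\frac{63}{256}\right)>\frac35.$$

At fixed $\alpha$, the derivation of eq. (25) needs only $p_N\le g$ and the smoothness of the top eigenvector. It therefore holds for the triplet too. For $t_c\gg T_{c0}$, raising the field from $\omega=2t_c$ to $\omega=4t_c/\alpha_1$ lowers the triplet $T_c$ by a factor of at least $C^{-1}(t_c/T_{c0})^{1/3}$.

## 5. Conclusion

We have shown that the reentrance is monotonic when the velocity distribution of the pairs satisfies eq. (6). In the quantum limit this follows at every field from the sum rule (13). In the full gap equation without the Zeeman term, it holds throughout the range (27). The nearest-chain singlet has an infinite cascade of parity changes in the quantum limit, but none of them reverses the slope of its coupling constant.

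These results concern mean-field theory with a linear dispersion along the chains. Band curvature, which limits the singlet state when the Zeeman term is present [7,8], is not included. The constant $C_*$ comes from a compactness argument and has not been evaluated. For the triplet we have proved one reversal of slope, and have not proved that there are infinitely many.
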